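\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,stmaryrd}

\title{Certified $\Sigma_1$-sentences without Purification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\RP}{\mathsf{R}_{0\mathsf{p}}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\cert}{\mathsf{cert}}
\newcommand{\id}{\mathfrak{id}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\certt}[1]{\llbracket #1\rrbracket}
\renewcommand{\leq}{\leqslant}

\begin{document}

\maketitle

\begin{abstract}
The Certified Extension Theorem of Kurahashi and Visser turns any
$\Sigma_1$-sentence $\sigma$ into a sentence that implies $\sigma$, follows
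from the theory $\RR_0$ when $\sigma$ is true, and implies $\RR_0$ when
$\sigma$ is false. We give a short, self-contained proof. The matrix of
$\sigma$ is left unchanged, and the certificate uses the ordinary recursion
equations. The new ingredient is a bounded formula that keeps the witness of
$\sigma$ far below the certified element.
\end{abstract}

\section{Introduction}

A \emph{certificate} is a formula saying that an element $v$ of an arbitrary
structure behaves like a natural number. Kurahashi and Visser \cite{KV} attach
certificates to $\Sigma_1$-sentences. The result is their Certified Extension
Theorem, on which they base proofs of theorems of Cobham and Vaught and of
several facts about degrees of interpretability. The purpose of this paper is
to simplify the proof of that theorem.

The difficulty in the theorem is \emph{overflow}. A certificate controls the
structure up to $v$, but a term with arguments below $v$ may have its true
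value above $v$, where the structure can get it wrong. The earlier proofs first
rewrite the given sentence in a \emph{pure} form, without nested terms. They
then use a specially designed certificate to control values up to $v^2+v$.

Here overflow is prevented altogether. A number $y$ exceeds $x^2+x$ just when
it is not of the form $qx+r$ with $q,r\leq x$. A structure that is correct up
to $y$ cannot falsely claim this, since a counterexample involves no number
above $y$. One such gap leaves room for one arithmetical operation. So we put
as many gaps between the witness and $v$ as there are operation symbols in the
sentence. This has three effects.
\begin{itemize}
\item No normal form theorem is needed.
\item Nothing has to be proved about numbers above $v$. The usual recursion
equations therefore suffice in the certificate.
\item The only induction on formulas is the textbook one for
$\Sigma_1$-completeness, with a bound recorded. It serves for both the true and
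the false case.
\end{itemize}

\subsection{Plan of the Paper}
Section~\ref{background} states the theorem and describes its earlier proof.
Section~\ref{basic} fixes notation. Section~\ref{main} contains the new proof,
which uses no outside result except the completeness theorem. In
Section~\ref{general}, we obtain the generalization of the theorem given in
\cite{KV}.

\section{The Theorem and Its Earlier Proof}\label{background}

We work in predicate logic with identity, in the signature
$\{0,\s,+,\times,\leq\}$. The numeral of $n$ is written $\num n$.

\begin{defn}[The theory $\RR_0$]
The axioms of $\RR_0$ are all instances of the following schemes.
\begin{description}
\item[$\mathsf{R1}$.] $\num m+\num n=\num{m+n}$
\item[$\mathsf{R2}$.] $\num m\times\num n=\num{mn}$
\item[$\mathsf{R3}$.] $\num m\neq\num n$, for distinct $m$ and $n$
\item[$\mathsf{R4}'$.] $\forall x\,\bigl(x\leq\num n\leftrightarrow
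\bigvee_{i\leq n}x=\num i\bigr)$
\end{description}
\end{defn}

This is Cobham's weakening of the theory $\RR$ of \cite{TMR}; see \cite{JS}. In
\cite{KV}, the two directions of $\mathsf{R4}'$ are listed as separate schemes,
which gives the same theory.

Cobham proved that every theory in this signature that is consistent with
$\RR_0$ is undecidable. Vaught \cite{Vau} published a proof and stated
strengthenings. Visser \cite{Vis} gave another proof, using theories of a
number and interpretations. Kurahashi \cite{Kur} removed the interpretations,
working with $\RR$, and his construction was developed into the following
result.\footnote{Numbered references to \cite{KV} are to the arXiv version.}

\begin{thm}[Certified Extension Theorem, {\cite[Theorem 2.9]{KV}}]\label{CET}
There is a computable map $\sigma\mapsto[\sigma]$ from $\Sigma_1$-sentences to
sentences such that:
\begin{enumerate}[1.]
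\item $[\sigma]\vdash\sigma$;
\item $\RR_0\vdash[\sigma]$ whenever $\N\models\sigma$;
\item $[\sigma]\vdash\RR_0$ whenever $\N\models\neg\,\sigma$.
\end{enumerate}
\end{thm}

The proof in \cite{KV} starts from Visser's theorem that every
$\Sigma_1$-sentence can effectively be replaced by a pure one that implies it
and has the same truth value. It then studies a structure in which the
certified element is none of $\num 0,\dots,\num{k-1}$. A double induction
evaluates the terms $(\num m\times\num n)+\num p$ for $m,n,p\leq k$. A further
induction separates the numerals up to $k^2+k$ from those up to $k$. Four
clauses of the certificate are tailored to these steps. Next, pure bounded
formulas are shown to be absolute, by treating six kinds of atomic formula and
their negations. Finally, $\RR_0$ is recovered through a second use of
purification and \v{S}vejdar's observation \cite{Sve} that a theory is
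$\Sigma_1$-complete exactly when it extends $\RR_0$. The argument occupies
Lemmas 4.6--4.12 and the proof of Theorem 4.5 of \cite{KV}. The proof in
\cite{Kur} has the same design, and we know of no simpler one in the
literature.

\section{Basic Definitions}\label{basic}

A formula is $\Delta_0$ if all its quantifiers have the form $\forall y\leq t$
or $\exists y\leq t$, where $t$ is a term not containing $y$. A
$\Sigma_1$-formula is a $\Delta_0$-formula preceded by a possibly empty block
of existential quantifiers. The \emph{weight} of a term or formula is the
number of occurrences of $\s$, $+$ and $\times$ in it, including those in
quantifier bounds.

We write $\num n$ also for the value of the numeral in a given structure. For a
tuple $\vec a$ of numbers, $\vec a\leq n$ means that every entry is at most
$n$.

The theory $\RR_0^k$ consists of the axioms of $\RR_0$ that mention only
numbers $\leq k$. Thus we require $m,n\leq k$, and also $m+n\leq k$ in
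$\mathsf{R1}$ and $mn\leq k$ in $\mathsf{R2}$. Clearly
$\RR_0=\bigcup_k\RR_0^k$.

Put $f(n):=n^2+n+1$, and let $f^j$ be the $j$-th iterate of $f$. The function
$f$ is increasing. If $a,b\leq n$, then $a+1$, $a+b$ and $ab$ are all at most
$f(n)$.

\section{Certified Extension via Gaps}\label{main}

We construct $[\sigma]$ from two fixed formulas.

\begin{defn}[Certificate]
The formula $\cert(v)$ is the conjunction of:
\begin{enumerate}[{\sf C}1.]
\item $0\leq v\;\wedge\;\forall x\leq v\,(x\neq v\to\s x\leq v)$
\item $\forall z\,(z\leq 0\leftrightarrow z=0)\;\wedge\;
\forall x\leq v\,\forall z\,\bigl(z\leq\s x\leftrightarrow
(z\leq x\vee z=\s x)\bigr)$
\item $\forall x\leq v\;\neg\,(\s x\leq x)$
\item $\forall x,y\leq v\,\bigl(x+0=x\;\wedge\;x+\s y=\s(x+y)\bigr)$
\item $\forall x,y\leq v\,\bigl(x\times 0=0\;\wedge\;
x\times\s y=(x\times y)+x\bigr)$
\end{enumerate}
\end{defn}

We treat $\cert(v)$ as a $\Delta_0$-formula. Indeed, the left-to-right halves of
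the equivalences in {\sf C}2 are already bounded. The right-to-left halves can
be written as $0\leq 0$ and as
$\s x\leq\s x\wedge\forall z\leq x\,(z\leq\s x)$.

\begin{defn}[Gap]
The formula $x\ll y$ is
\[
x\leq y\;\wedge\;\forall q,r\leq x\;\;(q\times x)+r\neq y.
\]
\end{defn}

In $\N$, every number satisfies $\cert$, and $n\ll f(n)$ holds for every $n$.

\begin{defn}\label{sentence}
Let $\sigma=\exists\vec y\,\delta(\vec y)$, where $\delta$ is a
$\Delta_0$-formula of weight $\ell$. Using fresh variables, put
$\sigma_0(x):=\exists\vec y\leq x\;\delta(\vec y)$ and
\[
[\sigma]:=\exists x_0\dots\exists x_\ell\,
\Bigl(\sigma_0(x_0)\;\wedge\;\bigwedge_{i<\ell}x_i\ll x_{i+1}
\;\wedge\;\cert(x_\ell)\Bigr).
\]
\end{defn}

The map $\sigma\mapsto[\sigma]$ is computable, $[\sigma]$ is again $\Sigma_1$,
and $\sigma_0$ has weight $\ell$. We verify Theorem~\ref{CET} for this map with
the help of three lemmas. In all of them, $\M$ is an arbitrary structure for
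our signature. The first says that a certificate yields $\RR_0$ for as long as
the numerals have not reached the certified element.

\begin{lem}\label{fragment}
Suppose that $\M\models\cert(c)$ and that $c\neq\num m$ for all $m<k$. Then
$\M\models\num m\leq c$ for all $m\leq k$, and $\M\models\RR_0^k$.
\end{lem}

\begin{proof}
The first claim follows from {\sf C}1 by induction on $m$. Hence we may
substitute any of $\num 0,\dots,\num k$ for $x$ and $y$ in {\sf C}2--{\sf C}5.
By induction on $n$, we get the required instances of $\mathsf{R4}'$ from
{\sf C}2, of $\mathsf{R1}$ from {\sf C}4, and then of $\mathsf{R2}$ from
{\sf C}5. The induction step for $\mathsf{R2}$ is
\[
\num m\times\s\num n=(\num m\times\num n)+\num m=\num{mn}+\num m=\num{mn+m},
\]
where $\mathsf{R1}$ applies because $mn+m\leq k$. For $\mathsf{R3}$, let
$m<n\leq k$. In $\M$, we have $\s\num m\leq\num n$ by $\mathsf{R4}'$ and
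$\neg\,(\s\num m\leq\num m)$ by {\sf C}3. So $\num m\neq\num n$.
\end{proof}

The second lemma says that a gap seen by $\M$ is a real gap.

\begin{lem}\label{gap}
Suppose that $\M\models\RR_0^k$, that $b\leq k$, and that
$\M\models c\ll\num b$. Then $c=\num a$ for some $a$ with $f(a)\leq b$.
\end{lem}

\begin{proof}
By $\mathsf{R4}'$, we have $c=\num a$ for some $a\leq b$. Suppose that
$b\leq a^2+a$. Let $q$ be the largest number $\leq a$ with $qa\leq b$. Then
$b=qa+r$ with $r\leq a$. The numbers $a$, $q$, $r$ and $qa$ are all at most
$b$, hence at most $k$. So $\RR_0^k$ proves $\num q\leq\num a$,
$\num r\leq\num a$ and $(\num q\times\num a)+\num r=\num b$. This contradicts
$\M\models\num a\ll\num b$.
\end{proof}

The third lemma is $\Sigma_1$-completeness with a bound. Each operation symbol
costs one application of $f$.

\begin{lem}\label{absolute}
Suppose that $\M\models\RR_0^k$, that $\vec a\leq n$, and that
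$f^\ell(n)\leq k$.
\begin{enumerate}[a.]
\item If $t(\vec x)$ is a term of weight $\leq\ell$ and $b$ is the value of
$t(\vec a)$ in $\N$, then $b\leq f^\ell(n)$ and
$\M\models t(\num{\vec a})=\num b$.
\item If $\varphi(\vec x)$ is a $\Delta_0$-formula of weight $\leq\ell$, then
$\M\models\varphi(\num{\vec a})$ iff $\N\models\varphi(\num{\vec a})$.
\end{enumerate}
\end{lem}

\begin{proof}
Both inductions are carried out for all $\ell$, $n$ and $\vec a$ at once.

(a) We use induction on $t$. Variables and $0$ are trivial. Otherwise, the
immediate subterms of $t$ have weight $\leq\ell-1$. So their values are at most
$f^{\ell-1}(n)$, and $\M$ computes them correctly. It follows that
$b\leq f^\ell(n)\leq k$. The last operation is then also computed correctly, by
$\mathsf{R1}$, by $\mathsf{R2}$, or by the definition of the numerals.

(b) We use induction on $\varphi$. By (a), an atomic formula reduces to
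$\num b=\num{b'}$ or $\num b\leq\num{b'}$ with $b,b'\leq k$. These are decided
correctly by $\mathsf{R3}$ and $\mathsf{R4}'$. The connectives are immediate.

Let $\varphi$ be $\forall y\leq t\,\psi$ or $\exists y\leq t\,\psi$, where $t$
has weight $j$. By (a), we have $\M\models t(\num{\vec a})=\num b$, where the
true value $b$ is at most $f^j(n)\leq k$. By $\mathsf{R4}'$, the quantifier
ranges in $\M$ over exactly $\num 0,\dots,\num b$. Now $\psi$ has weight
$\leq\ell-j$, and $f^{\ell-j}(f^j(n))\leq k$. So the induction hypothesis, with
$\ell-j$ and $f^j(n)$ in place of $\ell$ and $n$, applies to
$\psi(\num{\vec a},\num i)$ for each $i\leq b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CET}]
\emph{Ad 1.} The formula $\sigma_0(x_0)$ logically implies $\sigma$.

\medskip
\emph{Ad 2.} If $\sigma$ is true, then $\sigma_0(\num n)$ is true for some $n$.
The $\Delta_0$-matrix of $[\sigma]$ then holds in $\N$ of
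$n,f(n),\dots,f^\ell(n)$. By Lemma~\ref{absolute}(b), with $k$ large enough, it
holds of the corresponding numerals in every model of $\RR_0$.

\medskip
\emph{Ad 3.} Let $\sigma$ be false, and let $c_0,\dots,c_\ell$ witness
$[\sigma]$ in a structure $\M$. Suppose that $c_\ell=\num k$ for some $k$, and
take the least such $k$. Then $\M\models\RR_0^k$ by Lemma~\ref{fragment}.
Applying Lemma~\ref{gap} $\ell$ times, from $c_\ell$ downwards, we find that
$c_0=\num n$ for some $n$ with $f^\ell(n)\leq k$. Since
$\M\models\sigma_0(\num n)$, Lemma~\ref{absolute}(b) gives
$\N\models\sigma_0(\num n)$. This contradicts the falsity of $\sigma$.

Hence $c_\ell$ is not the value of any numeral. So Lemma~\ref{fragment} applies
for every $k$, and $\M\models\RR_0$.
\end{proof}

\begin{ex}
The gaps cannot simply be omitted. Let $\sigma$ be the false sentence
$\exists y\,(\s y\times\s y=0)$. Let $\M$ be the ring $\mathbb Z/4\mathbb Z$,
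with $\s x=x+1$ and the ordering $0<1<2<3$. Then
$\M\models\sigma_0(1)\wedge\cert(1)$, because the product $2\times 2$ overflows
to $0$. But $\M$ is not a model of $\RR_0$.
\end{ex}

\begin{rem}
Several ingredients are borrowed. Clauses {\sf C}1 and {\sf C}2 are essentially
{\sf A}1--{\sf A}4 of \cite{KV}, where the idea of {\sf C}1 is credited to
Cobham. Clauses {\sf C}4 and {\sf C}5 are the recursion equations of Robinson's
$\mathsf Q$, restricted to $v$. The case distinction on whether the certified
element is a numeral comes from \cite{KV}. The representation of the numbers up
to $a^2+a$ as $qa+r$ also occurs there, in Lemma 4.10, where it serves to reach
\emph{beyond} the certified element. Lemma~\ref{absolute} combines the standard
proof of $\Sigma_1$-completeness with the familiar polynomial bounds for
$\Delta_0$-formulas; see, e.g., \cite{HP}. What is new, to our knowledge, is
the use of $\ll$ and Lemma~\ref{gap} in place of purification.
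\end{rem}

\section{The Generalized Theorem}\label{general}

The extension to other base theories goes through as in \cite[Section 5]{KV}.
Add a unary predicate $\mathsf P$ to the signature, and let $\RP$ be $\RR_0$
together with all sentences $\mathsf P(\num n)$. Let $\id$ be the conjunction
of the identity axioms for this signature. Translations act on function symbols
through their graphs, so we include in $\id$ that the domain is non-empty and
that these graphs are total and functional. For any translation $\tau$, we then
have:
\[
(\ast)\qquad\text{if }\varGamma\vdash\varphi,\text{ then }
(\varGamma+\id)^\tau\vdash\varphi^\tau.
\]
A c.e.\ theory is \emph{$\tau$-$\RP$-sourced} if it is deductively equivalent
to $(\RP+\id)^\tau$.

We define $\certt\sigma$ by adding the conjunct
$\forall y\leq x_\ell\;\mathsf P(y)$ to the matrix of $[\sigma]$ and conjoining
the resulting sentence with $\id$.

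\begin{thm}[{\cite[Theorems 5.1 and 5.3]{KV}}]\label{GCET}
Let $W$ be $\tau$-$\RP$-sourced, and let $\sigma$ be a $\Sigma_1$-sentence.
Then:
\begin{enumerate}[1.]
\item $\certt\sigma^\tau\vdash\sigma^\tau$;
\item $W\vdash\certt\sigma^\tau$ whenever $\N\models\sigma$;
\item $\certt\sigma^\tau\vdash W$ whenever $\N\models\neg\,\sigma$.
\end{enumerate}
\end{thm}

\begin{proof}
First let $W=\RP$ and let $\tau$ be the identity. We follow the proof of
Theorem~\ref{CET}. Clause 1 is unchanged. In Clause 2, the witness for $x_\ell$
is a numeral, so the new conjunct follows from $\mathsf{R4}'$ and the axioms
for $\mathsf P$. In Clause 3, we showed that $c_\ell$ is not a numeral. By
Lemma~\ref{fragment}, every numeral is $\leq c_\ell$, and so satisfies
$\mathsf P$.

The general case follows by applying $(\ast)$ to each clause, since $\id$ is a
conjunct of $\certt\sigma$.
\end{proof}

\section{Conclusions}

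Theorems~\ref{CET} and \ref{GCET} have been proved as stated in \cite{KV}, for
arbitrary $\Sigma_1$-sentences. The proof rests on three facts.
\begin{itemize}
\item A certificate makes a structure correct up to the certified element
(Lemma~\ref{fragment}).
\item Within that range, gaps are real (Lemma~\ref{gap}).
\item A chain of $\ell$ gaps leaves room to evaluate a bounded formula of
weight $\ell$ (Lemma~\ref{absolute}).
\end{itemize}
The gap lemma and the count of operation symbols replace the purification
theorem, the arithmetic above the certified element, and the case analysis of
pure atomic formulas.

\begin{thebibliography}{TMR53}

\bibitem[HP93]{HP}
P.~H\'ajek and P.~Pudl\'ak.
\emph{Metamathematics of First-Order Arithmetic}.
Springer, Berlin, 1993.

\bibitem[JS83]{JS}
J.~P. Jones and J.~C. Shepherdson.
Variants of Robinson's essentially undecidable theory $\RR$.
\emph{Archiv f\"ur mathematische Logik und Grundlagenforschung},
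23:61--64, 1983.

\bibitem[Kur22]{Kur}
T.~Kurahashi.
Incompleteness and undecidability of theories consistent with $\RR$.
arXiv:2211.15455, 2022.

\bibitem[KV24]{KV}
T.~Kurahashi and A.~Visser.
Certified $\Sigma_1$-sentences.
\emph{The Journal of Symbolic Logic}, published online December 2024.
arXiv:2306.13049.

\bibitem[\v{S}ve08]{Sve}
V.~\v{S}vejdar.
Weak theories and essential incompleteness.
In \emph{The Logica Yearbook 2007}, pages 213--224. Filosofia, Prague, 2008.

\bibitem[TMR53]{TMR}
A.~Tarski, A.~Mostowski, and R.~M. Robinson.
\emph{Undecidable Theories}.
North-Holland, Amsterdam, 1953.

\bibitem[Vau62]{Vau}
R.~L. Vaught.
On a theorem of Cobham concerning undecidable theories.
In \emph{Logic, Methodology and Philosophy of Science}, pages 14--25.
Stanford University Press, 1962.

\bibitem[Vis17]{Vis}
A.~Visser.
On $\mathsf Q$.
\emph{Soft Computing}, 21(1):39--56, 2017.

\end{thebibliography}

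\end{document}
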